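# Complete erasure without work in finite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bit stored in an asymmetric double well can be erased for less than $kT\ln2$, and even for no work, if one proceeds slowly enough. At finite speed, the accepted minimum comes from optimal transport. That minimum constrains only the input-averaged final state, and it leaves a trace of the bit in the particle's position. Here, we derive the least work needed to bring *both* inputs to the same state in a time $\tau$, for an overdamped particle with diffusivity $D$ in a general one-dimensional potential. It exceeds the quasistatic work by $kT[(m_f-m_i)^2+(\sigma_i+\sigma_f)^2]/(D\tau)$, where $m$ and $\sigma$ are the means and standard deviations of the initial and final positions. This value is approached by an explicit protocol and is strictly above the optimal-transport bound. It fixes the shortest cycle that erases without work and the finite-time cost of misjudging the input statistics.

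---

*Introduction.* Landauer's bound of $kT\ln2$ on the mean work of erasure [1] has been approached in colloidal memories with two equivalent wells [2,3]. Sagawa and Ueda predicted that unequal wells change the bound [4]. Gavrilov and Bechhoefer confirmed this in a feedback trap [5]. For an unbiased bit and wells whose widths have ratio $\eta$, the work in the slow limit is

$$
\langle W\rangle/kT=\ln2\mp\tfrac12\ln\eta , \tag{1}
$$

with the upper sign for a reset to the wider well. They also found a protocol that dissipates an extra amount however slowly it is run.

At finite speed, Aurell *et al.* showed that the least entropy production between two given distributions is $\mathcal W_2^2/(D\tau)$, where $\mathcal W_2$ is the Wasserstein distance [6]. Proesmans, Ehrich, and Bechhoefer also optimized over the final distribution, obtaining a finite-time Landauer principle [7]. Their approach has been generalized [8], and optimal transport has been realized experimentally [9]. Other recent studies treat asymmetric wells by simulation [10] and fast erasure under restricted control [11].

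These transport optima constrain the final state *averaged over the input*. The two inputs still end in different distributions, so a position measurement reveals something about the old bit. Erasure is complete only when this correlation has gone, as stressed by Granger and Kantz [12]. Equal outputs are also needed if one protocol is to restore the same standard state for two different input biases. Letting the particle relax afterward removes the correlation, but the waiting time then belongs to the cycle.

Here, we find the exact cost of complete erasure, for every cycle time, asymmetry, and input bias. The result contains Eq. (1) as its slow limit and replaces the transport bound with a larger one that cannot be improved. The work is theoretical, and the proofs are in the Supplemental Material.

*Memory model.* We set $kT=1$. The position obeys

$$
dX=-D\,\partial_xU(X,t)\,dt+\sqrt{2D}\,dB .
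$$

As in Refs. [6–8], the potential may take any shape during the protocol, and it equals the storage potential $U_0$ at $t=0$ and $t=\tau$. The protocol has no access to the stored bit.

The logical states $\rho_L$ and $\rho_R$ are the Boltzmann distributions of $U_0$ restricted to $x<0$ and $x>0$. An input with bias $0<p<1$ has density $\rho_p=(1-p)\rho_L+p\rho_R$. With the free energy $F[\rho]=\int\rho\,(U_0+\ln\rho)\,dx$, the mean work is [13]

$$
W=F[\rho(\cdot,\tau)]-F[\rho_p]+\Sigma,\qquad
\Sigma=\frac1D\int_0^\tau\langle v^2\rangle\,dt , \tag{2}
$$

where $\rho(x,t)$ is the evolving density and $v=-D\,\partial_x(U+\ln\rho)$.

*Complete erasure.* Let $\nu_L$ and $\nu_R$ be the final distributions for the two inputs. We call their total-variation distance the *leak*. Choose a standard state $\nu$, either $\rho_L$ or $\rho_R$. An *$\epsilon$-reset* brings each of $\nu_L$ and $\nu_R$ within total-variation distance $\epsilon/2$ of $\nu$, so its leak is at most $\epsilon$. We write $W_\epsilon$ for the infimum of the work over $\epsilon$-resets of duration $\tau$. Complete erasure is the limit $\epsilon\to0$ at fixed $\tau$.

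*Result.* Let $m_i,\sigma_i$ be the mean and standard deviation of $\rho_p$, and let $m_f,\sigma_f$ be those of $\nu$. For every $\tau>0$, the least work for complete erasure is

$$
\boxed{\;W_*=F[\nu]-F[\rho_p]+\frac{L^2}{D\tau},\qquad
L^2=(m_f-m_i)^2+(\sigma_i+\sigma_f)^2 .\;} \tag{3}
$$

More precisely, with $\Lambda=\ln(1/\epsilon)$, there are constants $c_1,c_2>0$, independent of $\epsilon$, such that

$$
W_*-c_1\frac{\ln\Lambda}{\Lambda}\;\le\;W_\epsilon\;\le\;W_*-\frac{c_2}{\Lambda} \tag{4}
$$

for all small $\epsilon$. The rate of approach is thus fixed up to a factor $\ln\ln(1/\epsilon)$.

The lower bound comes from an explicit inequality that holds for any protocol with leak at most $\epsilon$, whatever its final state. Choose an integer $N\ge1$ and an interval of length $\ell$. Let an overbar denote clipping, which moves a position to the nearest point of that interval. Define

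$$
s_t=\sqrt{\big[\operatorname{Var}\bar X_t-\ell^2\epsilon^{1/(2N)}\big]_+},\qquad
\Omega=\frac{(s_0+s_\tau)^2}{D\tau},
$$

where $[y]_+=\max(y,0)$. Then, reading $18/0$ as $+\infty$,

$$
\Sigma\ge\frac{\langle X_\tau-X_0\rangle^2}{D\tau}+\Omega
-\min\left\{4\sqrt{\frac{\Omega}{N}},\;\frac{18}{[N-\ln(1+\Omega)]_+}\right\}. \tag{5}
$$

The plus sign between the widths in Eq. (3) is the new feature. The known moment bound for transport contains $(\sigma_i-\sigma_f)^2$ [14]. The full transport distance is $\mathcal W_2^2=(m_f-m_i)^2+\sigma_i^2+\sigma_f^2-2\gamma\sigma_i\sigma_f$, where $0<\gamma\le1$ is the correlation coefficient of the two quantile functions. Hence

$$
L^2-\mathcal W_2^2=2(1+\gamma)\,\sigma_i\sigma_f>0 . \tag{6}
$$

For two equal, adjacent, flat wells, $L^2=3\operatorname{Var}(x)$, whereas $\mathcal W_2^2=\operatorname{Var}(x)$ [7]. Here $\operatorname{Var}(x)$ is the equilibrium variance. Complete erasure of an unbiased bit then dissipates three times as much as transport.

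*Analysis.* Equation (3) can be understood from the identity

$$
\frac{L^2}{\tau}=\min_{z,\;0<t<\tau}\left[\frac{\langle(x-z)^2\rangle_{\rho_p}}{t}+\frac{\langle(x-z)^2\rangle_{\nu}}{\tau-t}\right], \tag{7}
$$

whose minimum lies at $t=\tau\sigma_i/(\sigma_i+\sigma_f)$ and $z=m_i+(m_f-m_i)t/\tau$. The first term measures the cost of contracting the input to the point $z$. The second measures the cost of expanding from that point to the standard state.

Our protocol follows this route, stopping at a width of order $1/\Lambda$. At that width, a short pause lets diffusion mix the two inputs.

The converse uses two classical tools. Paths on a line cannot exchange order without meeting [15]. From this we show that a protocol with a small leak can be cut into many intervals, each of which nearly destroys all correlation. A forward–backward decomposition of the motion [16] then limits the displacement within each interval, independently of the forces applied. Comparing pairs of intervals gives Eq. (5).

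*Erasure without work.* In Ref. [5], the right well is the mirror image of the left, stretched by $\eta$. Let $\mu$ and $\varsigma$ be the mean and standard deviation of $|x|$ in the left well, and put $d=(1+\eta)\mu/2$. For $p=\frac12$, Eq. (3) becomes

$$
W_*=\ln2\mp\tfrac12\ln\eta+\frac{d^2+\Big(\sqrt{d^2+\frac12(1+\eta^2)\varsigma^2}+\sigma_f\Big)^2}{D\tau}, \tag{8}
$$

with $\sigma_f=\eta\varsigma$ for the upper sign and $\sigma_f=\varsigma$ for the lower. Arbitrarily accurate resets to the wide well at no mean work therefore exist if and only if

$$
\eta>4\quad\text{and}\quad\tau\ge\tau_*=\frac{2L^2}{D\ln(\eta/4)} . \tag{9}
$$

For flat wells of widths $x_0$ and $\eta x_0$,

$$
\frac{L^2}{x_0^2}=\frac{(1+\eta)^2}{16}+\frac{\big(\sqrt{5\eta^2+6\eta+5}+2\eta\big)^2}{48},\qquad
\frac{\mathcal W_2^2}{x_0^2}=\frac{\eta^2+\eta+2}{12}.
$$

At $\eta=7$, this gives $\tau_*\approx86\,x_0^2/D$, five times the transport estimate.

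A wider well lowers the free energy but lengthens the trip, so there is a best asymmetry. Since $L^2\ge2d^2$, every well shape obeys

$$
\tau_*\ge\frac{(1+\eta)^2\mu^2}{D\ln(\eta/4)}>114\,\frac{\mu^2}{D}.
$$

The middle expression is smallest at $\eta\approx7.08$, where $2\ln(\eta/4)=1+1/\eta$. It is approached by narrow wells, for which the gap in Eq. (6) vanishes. With the scales of Ref. [5], $\mu\approx0.77\ \mu$m and $D=0.23\ \mu\text{m}^2/$s, work-free erasure takes at least about five minutes.

*Thermodynamic and logical irreversibility.* Merging two inputs can be thermodynamically reversible in the slow limit. Equation (6) shows that at finite speed the merging produces entropy beyond that needed to move the ensemble.

A further cost appears when the protocol is optimized for a bias $q$ but receives a bias $p$. Let $m_p,\sigma_p$ be the mean and standard deviation of $\rho_p$, and similarly for $q$. For any sequence of $\epsilon$-resets whose work approaches $W_*(q)$ as $\epsilon\to0$, the work at bias $p$ approaches

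$$
W(p|q)=W_*(p)+D_{KL}(p\|q)+\frac{\sigma_f}{\sigma_q}\,\frac{(m_p-m_q)^2+(\sigma_p-\sigma_q)^2}{D\tau}, \tag{10}
$$

where $D_{KL}$ is the binary relative entropy. That term is the familiar mismatch cost [17]. For $p=\frac12$ and $q=\eta/(1+\eta)$, it equals $\ln[(1+\eta)/(2\sqrt\eta)]$, the excess found for the irreversible protocol of Ref. [5]. The last term is its exact finite-time correction.

As $q$ varies, the pairs $\big(W(0|q),W(1|q)\big)$ trace out the entire optimal trade-off between the mean works for the two inputs. For $\tau\to\infty$, this curve reduces to the known quasistatic one [18].

*Unconstrained final state.* Following Ref. [7], we may also ask only that the particle end at $x>0$, without prescribing its distribution there. If the leak and the probability of ending at $x<0$ both tend to zero, the least work is

$$
W_{\rm free}=\inf_{z,\;0<t<\tau}\left\{\frac{\langle(x-z)^2\rangle_{\rho_p}}{Dt}
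-\ln\!\int_0^\infty\! e^{-U_0(x)-\frac{(x-z)^2}{D(\tau-t)}}dx\right\}-F[\rho_p]. \tag{11}
$$

For an unbiased bit in a symmetric memory,

$$
W_{\rm free}\ge\ln2+\frac{\operatorname{Var}(x)}{D\tau}, \tag{12}
$$

and the ratio of the two sides tends to one as $\tau\to0$. Without a condition on the leak, the sharp coefficient is $\operatorname{Var}(x)/2$ [7]. Removing the trace of the bit doubles the cost of fast erasure.

*Conclusion.* We have extended both findings of Ref. [5], the reduced work of asymmetric erasure and the excess work of a mismatched protocol, to all cycle times. In each case, the finite-time term depends on the wells only through means and variances.

The results assume one overdamped coordinate and full control of the potential. The order of limits also matters. At a fixed tolerated leak, a sufficiently long cycle leaves time for ordinary relaxation, and Eq. (5) then adds nothing to the transport bound. We have not determined the exact optimum at intermediate leaks, or whether the factor $\ln\Lambda$ in Eq. (4) can be removed.

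---

# Supplemental Material

## ADMISSIBLE PROTOCOLS

We assume that $U_0'$ is locally Lipschitz and that each tail of $U_0$ is a confining polynomial of degree at least two. This includes the potential of Ref. [5]. Flat wells are understood as limits of such potentials.

A protocol is piecewise smooth in time, with jumps allowed, and its force is locally Lipschitz in $x$. The particle must not escape to infinity, $\int_0^\tau\langle(\partial_xU)^2\rangle dt$ must be finite, and the integrability behind Eq. (2) must hold. None of our lower bounds depends on the size of the forces.

Let $\Phi_t$ be the cumulative distribution of $X_t$ and $Q_t=\Phi_t^{-1}$ its quantile function. The continuity equation gives $\partial_tQ_t(u)=v(Q_t(u),t)$. Write sd for standard deviation, $m(t)=\langle X_t\rangle$, and $\omega(t)=\operatorname{sd}v(X_t,t)$. With $\|\cdot\|$ the norm of $L^2(0,1)$,

$$
D\Sigma=\int_0^\tau\|\partial_tQ_t\|^2dt=\int_0^\tau(\dot m^2+\omega^2)\,dt . \tag{S1}
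$$

In particular,

$$
\Sigma\ge\frac{\langle X_\tau-X_0\rangle^2}{D\tau}+\Sigma_c,\qquad
\Sigma_c\equiv\frac1D\int_0^\tau\omega^2dt . \tag{S2}
$$

Let $\pi\propto e^{-U_0}$ be the global equilibrium state. The difference $F[\rho]-F[\pi]$ is a relative entropy and is nonnegative. A bound on $W$ therefore bounds $\Sigma$. It also bounds the final second moment, because $\|Q_\tau-Q_0\|^2\le D\tau\Sigma$.

## LOSS OF CORRELATION ON A LINE

We measure the dependence between two times by

$$
\kappa(a,b)=\sup_{x,y}\operatorname{Cov}\big(\mathbf 1_{X_a>x},\mathbf 1_{X_b>y}\big).
$$

We have $\kappa(a,a)=\frac14$. The function $\kappa(a,\cdot)$ is continuous. Indeed, replacing $b$ by $b'$ changes each covariance by at most $P(|X_b-X_{b'}|>h)+\sup_yP(|X_b-y|\le h)$, for any $h>0$, and both the paths and $\Phi_b$ are continuous.

*Monotonicity.* Take two independent particles starting at $x<x'$. If they end in reversed order, they have met, and exchanging their paths after the first meeting preserves probability. The transition density $G$ therefore satisfies the Karlin–McGregor inequality [15],

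$$
G(x,y)\,G(x',y')\ge G(x,y')\,G(x',y),\qquad x<x',\ y<y'.
$$

The joint density of $(X_a,X_b)$ obeys the same inequality, so the conditional laws in both directions have monotone likelihood ratios. If $f$ is nondecreasing, then so are $E[f(X_b)|X_a=x]$ and $E[f(X_a)|X_b=y]$.

*A covariance inequality.* For bounded nondecreasing $f$ and $g$, Hoeffding's identity [19] reads

$$
\operatorname{Cov}(f(X),g(Y))=\iint K(x,y)\,df(x)\,dg(y),\qquad
K=\operatorname{Cov}(\mathbf 1_{X>x},\mathbf 1_{Y>y}). \tag{S3}
$$

Take $Y=X$, with cumulative distribution $\Phi$, and put $J=\Phi(1-\Phi)$. For $x\le y$ we have $K=\Phi(x)[1-\Phi(y)]$. Thus, for all $x$ and $y$,

$$
J(x)J(y)\le K(x,y)\le J(x).
$$

Define $n(f)=\sup_y\operatorname{Cov}(f(X),\mathbf 1_{X>y})$. The upper bound on $K$ gives $n(f)\le\int J\,df$. The lower bound then gives

$$
\operatorname{Cov}(f(X),g(X))\ge n(f)\,n(g). \tag{S4}
$$

We use Eq. (S4) twice. First, take $X=X_0$, $f=\mathbf 1_{X_0>0}$, and $g=P(X_\tau>y|X_0)$. Then $n(f)=p(1-p)$, while

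$$
\operatorname{Cov}(f,g)=p(1-p)\int_y^\infty(\nu_R-\nu_L)\,dx\le p(1-p)\,\epsilon .
$$

Hence $n(g)\le\epsilon$ for every $y$, which says that

$$
\kappa(0,\tau)\le\epsilon . \tag{S5}
$$

Second, for $a\le t\le b$, take $X=X_t$, $f=P(X_a>x|X_t)$, and $g=P(X_b>y|X_t)$. By the Markov property, $\operatorname{Cov}(f,g)=\operatorname{Cov}(\mathbf 1_{X_a>x},\mathbf 1_{X_b>y})$. Taking suprema over $x$ and $y$ gives

$$
\kappa(a,b)\ge\kappa(a,t)\,\kappa(t,b). \tag{S6}
$$

*Cutting the protocol.* Put $\delta=\epsilon^{1/(2N)}$. If $\delta\ge\frac14$, then $\Omega=0$, because a clipped variance is at most $\ell^2/4$. Equation (5) then follows from Eq. (S2).

Otherwise, there are times $0=t_0<t_1<\dots<t_{2N}=\tau$ with

$$
\kappa(t_{k-1},t_k)\le\delta\qquad(k=1,\dots,2N). \tag{S7}
$$

To see this, suppose the first $k-1$ intervals each have $\kappa=\delta$. Equations (S5) and (S6) give $\delta^{k-1}\kappa(t_{k-1},\tau)\le\delta^{2N}$, so $\kappa(t_{k-1},\tau)\le\delta$ and $t_{k-1}<\tau$. For $k<2N$, continuity supplies a time $t_k$ with $\kappa(t_{k-1},t_k)=\delta$. For $k=2N$, we take $t_k=\tau$.

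## MOTION NEEDED TO LOSE CORRELATION

The forward drift is $v+D\partial_x\ln\rho$. For a diffusion with square-integrable drift, the time-reversed process is a diffusion with the same $D$ and drift $-v+D\partial_x\ln\rho$ [20]. Subtracting the two equations of motion, as in Ref. [16], gives

$$
X_b-X_a=\int_a^bv(X_t,t)\,dt+\tfrac12(M-\hat M).
$$

The forward and backward noise increments $M$ and $\hat M$ each have variance $2D(b-a)$. The triangle inequality then gives

$$
\operatorname{sd}(X_b-X_a)\le\int_a^b\omega\,dt+\sqrt{2D(b-a)} . \tag{S8}
$$

Now suppose $\kappa(a,b)\le\delta$. Define $A=Q_0(\Phi_a(X_a))$. This is a nondecreasing function of $X_a$, and it has the law of $X_0$. Since $\Phi_a(X_a)$ is uniform, integrating $\partial_tQ_t$ gives $\operatorname{sd}(X_a-A)\le\int_0^a\omega\,dt$. Combining this with Eq. (S8),

$$
\operatorname{sd}(X_b-A)\le\int_0^b\omega\,dt+\sqrt{2D(b-a)} .
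$$

To bound the left side from below, put $g(X_b)=E[\bar A|X_b]$. Clipping does not increase distances, so it does not increase variances. Therefore

$$
\operatorname{Var}(X_b-A)\ge E\operatorname{Var}(A|X_b)\ge E\operatorname{Var}(\bar A|X_b)
=\operatorname{Var}\bar X_0-\operatorname{Cov}(\bar A,g(X_b)).
$$

Here $\bar A$ and $g$ are nondecreasing functions of $X_a$ and $X_b$, each with a range of length at most $\ell$. By Eq. (S3), their covariance is at most $\ell^2\delta$. We conclude that

$$
s_0\le\int_0^b\omega\,dt+\sqrt{2D(b-a)} . \tag{S9}
$$

The same argument, applied to $Q_\tau(\Phi_b(X_b))$ and conditioning on $X_a$, gives

$$
s_\tau\le\int_a^\tau\omega\,dt+\sqrt{2D(b-a)} . \tag{S10}
$$

## ENTROPY PRODUCTION AT FINITE LEAK

In this section, we prove Eq. (5). Define

$$
S=s_0+s_\tau,\qquad\Gamma=\Omega-\Sigma_c,\qquad
\xi_k=\sqrt{2\Omega\,(t_k-t_{k-1})/\tau},
$$

so that $\sum_k\xi_k^2=2\Omega$. By Eq. (S2), it suffices to bound $\Gamma$, and we may assume $\Gamma>0$.

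Apply Eq. (S9) to interval $j$ and Eq. (S10) to a later interval $k$. Add the results, multiply by $2S/(D\tau)$, and use $2S\omega/\tau\le\omega^2+S^2/\tau^2$. The two ranges of integration are disjoint and omit $(t_j,t_{k-1})$. Thus

$$
2\Omega\le\Sigma_c+\Omega\Big(1-\frac{t_{k-1}-t_j}{\tau}\Big)+2\xi_j+2\xi_k ,
$$

or

$$
\Gamma\le2\xi_j+2\xi_k-\frac12\sum_{j<r<k}\xi_r^2\qquad(j<k). \tag{S11}
$$

The two smallest $\xi$'s have squares that sum to at most $2\Omega/N$. Choosing them gives the first bound, $\Gamma\le4\sqrt{\Omega/N}$.

For the second bound, restrict to $j\le N<k$. The right side of Eq. (S11) then splits into a function of $j$ plus a function of $k$. At least one of these functions is everywhere $\ge\Gamma/2$. Relabel the $N$ intervals on that side outward from $t_N$. Then

$$
2\xi_k\ge\frac\Gamma2+\frac12\sum_{r<k}\xi_r^2\equiv8\zeta_k\qquad(k=1,\dots,N).
$$

It follows that $\zeta_{k+1}=\zeta_k+\xi_k^2/16\ge\zeta_k(1+\zeta_k)$. The increasing function $\psi(\zeta)=\ln\zeta-1/\zeta$ therefore satisfies

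$$
\psi(\zeta_{k+1})-\psi(\zeta_k)\ge\ln(1+\zeta_k)+\frac1{1+\zeta_k}\ge1 .
$$

We sum over $k$, using $\zeta_1=\Gamma/16$ and $\zeta_{N+1}\le(\Gamma+2\Omega)/16$:

$$
N\le\ln\Big(1+\frac{2\Omega}\Gamma\Big)+\frac{16}\Gamma\le\ln(1+\Omega)+\frac{18}\Gamma .
$$

The last step uses $1+2\Omega/\Gamma\le(1+\Omega)(1+2/\Gamma)$. This proves Eq. (5).

## LOWER BOUND ON THE WORK

Consider an $\epsilon$-reset. We may assume $W\le W_*$, since otherwise the lower bound in Eq. (4) already holds. The final second moment is then bounded independently of $\epsilon$. By the Cauchy–Schwarz inequality, the final mean is $m_f+O(\sqrt\epsilon)$.

For given well occupations, local equilibrium minimizes $F$. The wrong well holds probability at most $\epsilon/2$, so the final free energy is at least $F[\nu]-O(\epsilon\Lambda)$.

In Eq. (5), choose the interval $[-\Lambda,\Lambda]$ and $N=\lfloor\Lambda/(6\ln\Lambda)\rfloor$. Then $\ell^2\epsilon^{1/(2N)}\le4/\Lambda$. Clipping changes the variances of $\rho_p$ and $\nu$ by exponentially small amounts. Replacing $\nu$ by the actual final state changes the clipped variance by $O(\Lambda^2\epsilon)$.

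Hence $s_0=\sigma_i+O(1/\Lambda)$ and $s_\tau=\sigma_f+O(1/\Lambda)$, and the last term of Eq. (5) is $O(\ln\Lambda/\Lambda)$. Inserting these estimates in Eq. (2) gives the lower bound in Eq. (4).

## THE ERASURE PROTOCOL

In this section, we prove the upper bound in Eq. (4).

*Smoothing.* The ratios $\rho_p/\pi$ and $\nu/\pi$ are step functions. Put $\alpha=\epsilon^2$. Replace $\rho_p/\pi$ by a smooth, monotone majorant that agrees with it for $|x|>\alpha$, and normalize. The resulting density is

$$
\tilde\rho=(1-\beta)\rho_p+\beta\rho',\qquad\beta=O(\alpha),
$$

where $\rho'$ is a probability density on $|x|\le\alpha$ and $\beta\rho'$ is uniformly bounded.

Similarly, let $\tilde\nu\propto\chi\pi$. Here $\chi$ is smooth and monotone, equals $1$ on the target side, and equals $\alpha$ on the other side beyond $|x|=\alpha$. Then $\tilde\nu$ is within $O(\alpha)$ of $\nu$ in total variation. Both smoothings change means, variances, and free energies by $O(\alpha\Lambda)$.

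For a fixed protocol, the mean work is linear in the initial density. Also, $W[\rho']\ge F[\pi]-F[\rho']$ and $F[\rho']\le\ln(1/\beta)+O(1)$. When $W[\tilde\rho]$ is bounded, these facts give

$$
W[\rho_p]=\frac{W[\tilde\rho]-\beta W[\rho']}{1-\beta}\le W[\tilde\rho]+O(\alpha\Lambda). \tag{S12}
$$

It therefore suffices to design the protocol for $\tilde\rho$ and $\tilde\nu$. In the rest of this section, the moments refer to these densities.

*Path.* Write their quantile functions as $m_i+\sigma_i\varphi_i$ and $m_f+\sigma_f\varphi_f$. Both $\varphi$'s are increasing, with mean zero and norm one. Their inner product is nonnegative by Eq. (S3), so $\|\varphi_i-\varphi_f\|\le\sqrt2$. For a small width $w$, let $Q_t-m(t)$ follow the polygon

$$
\sigma_i\varphi_i\;\to\;w\varphi_i\;\to\;w\varphi_f\;\to\;\sigma_f\varphi_f .
$$

Its length is at most $\sigma_i+\sigma_f-(2-\sqrt2)w\le\sigma_i+\sigma_f-w/2$. Traverse it at constant speed while moving $m(t)$ at a constant rate from $m_i$ to $m_f$. At the vertex $w\varphi_i$, pause both motions for a time $t_h$. By Eq. (S1),

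$$
\Sigma\le\frac{(m_f-m_i)^2+(\sigma_i+\sigma_f-w/2)^2}{D(\tau-t_h)} . \tag{S13}
$$

As in Refs. [6,7], the potential follows by inverting the Fokker–Planck equation. With $\rho(Q_t,t)=1/Q_t'$ and $v(Q_t,t)=\partial_tQ_t$, it is

$$
U(x,t)=-\ln\rho(x,t)-\frac1D\int_0^xv(y,t)\,dy ,
$$

with jumps from and to $U_0$ at the two ends.

This protocol is admissible. Both smoothed densities are positive, and their logarithms have polynomial tails of the same degree. For fixed $\alpha$, the ratio $\varphi_i'/\varphi_f'$ is therefore bounded above and away from zero. It follows that $\partial_xv=\partial_tQ_t'/Q_t'$ is bounded. It also follows that $\partial_x\ln\rho=-Q_t''/Q_t'^2$ has bounded mean square, and this term points inward at large $|x|$.

*Mixing.* Each logical state starts at a bounded $\chi^2$ divergence from $\tilde\rho$, and this divergence never increases under the common dynamics. During the pause, the potential is static and the compressed copy of $\tilde\rho$ is its equilibrium state. The divergence then falls at least by the factor $e^{-2\lambda Dt_h/w^2}$, where $\lambda$ is the spectral gap of that shape at unit variance and unit diffusivity.

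The gap is bounded below uniformly in $\alpha$. Indeed, $\pi$ has a positive gap, and multiplying a density by a factor bounded above and below changes its gap by at most the ratio of those bounds [21].

Choose $t_h=2w^2\Lambda/(\lambda D)$. Total variation is at most half the square root of the $\chi^2$ divergence, so both outputs end within $O(\epsilon^2)$ of $\tilde\nu$, and hence of $\nu$. For small $\epsilon$, the protocol is an $\epsilon$-reset.

*Work.* Put $w=w_0/\Lambda$, so that $t_h\to0$. Equations (2), (S12), and (S13) give

$$
W\le W_*-\frac{(\sigma_i+\sigma_f)\,w_0}{D\tau\,\Lambda}+O\!\left(\frac{w_0^2}{\Lambda}\right)+O(\epsilon^2\Lambda).
$$

A sufficiently small, fixed $w_0$ yields the upper bound in Eq. (4). Together with the lower bound, this proves Eq. (3).

## WORK FOR MISMATCHED INPUTS

Whether a protocol is an $\epsilon$-reset does not depend on $p$. Its work is the affine function $(1-p)W_L+pW_R$, where $W_L$ and $W_R$ are the mean works for the two inputs. With $H$ the binary entropy, Eq. (3) reads

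$$
W_*(p)=F[\nu]-(1-p)F[\rho_L]-pF[\rho_R]+H(p)
+\frac{\langle(x-m_f)^2\rangle_{\rho_p}+\sigma_f^2+2\sigma_f\sigma_p}{D\tau}.
$$

Only $H(p)$ and $\sigma_p$ are not affine in $p$. They satisfy

$$
H(p)+D_{KL}(p\|q)=-p\ln q-(1-p)\ln(1-q),
$$

$$
2\sigma_p+\frac{(m_p-m_q)^2+(\sigma_p-\sigma_q)^2}{\sigma_q}
=\sigma_q+\frac{\langle(x-m_q)^2\rangle_{\rho_p}}{\sigma_q}.
$$

Both right sides are affine in $p$. Thus Eq. (10) defines a line that lies above $W_*$ and touches it at $q$. So $W_*$ is concave, and Eq. (10) is its tangent at $q$.

Now take $\epsilon$-resets whose work at bias $q$ tends to $W_*(q)$. By Eq. (4), the lower limit of their work at $q\pm h$ is at least $W_*(q\pm h)$. The slopes of their work lines are therefore asymptotically confined between the left and right difference quotients of $W_*$. Letting $h\to0$ shows that the lines converge to the tangent, which proves Eq. (10).

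Finally, any limiting work line lies above $W_*$. The slope of $W_*$ takes every real value on $(0,1)$, so such a line lies on or above a parallel tangent. The tangents therefore give the whole optimal trade-off between $W_L$ and $W_R$.

## WORK FOR AN UNCONSTRAINED FINAL STATE

Take a sequence of protocols with bounded work, vanishing leak, and vanishing probability of ending at $x<0$. Their final second moments are bounded. Along a subsequence, the final states converge weakly to some $\nu$, and their means and clipped variances converge too. Relative entropy is lower semicontinuous, so $F[\nu]$ is at most the lower limit of the final free energies. In particular, $\nu$ has a density, and it is supported on $x>0$.

In Eq. (5), first let $\epsilon\to0$, then let $N\to\infty$, and then let the interval grow to the whole line. This gives

$$
\liminf W\ge F[\nu]-F[\rho_p]+\frac{L^2}{D\tau}, \tag{S14}
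$$

with $L$ computed from this $\nu$.

Insert Eq. (7) and minimize over $\nu$ at fixed $z$ and $t$. By the Gibbs variational principle, the minimizer is

$$
\nu(x)\propto\mathbf 1_{x>0}\exp\!\Big[-U_0(x)-\frac{(x-z)^2}{D(\tau-t)}\Big].
$$

This shows that Eq. (11) is a lower bound. Conversely, the protocol above reaches each such $\nu$ if the parabola is included in the definition of $\tilde\nu$. Its work is at most the right side of Eq. (S14), plus a term that vanishes with $\epsilon$. This proves Eq. (11).

For an unbiased bit in a symmetric memory, $F[\nu]-F[\rho_{1/2}]\ge\ln2$ and $L^2\ge\sigma_i^2=\operatorname{Var}(x)$, which gives Eq. (12). To see that it is sharp, choose $z=0$ and $t=\theta\tau$ in Eq. (11). The logarithmic term grows only as $\ln(1/\tau)$, so

$$
\limsup_{\tau\to0}D\tau\,W_{\rm free}\le\operatorname{Var}(x)/\theta .
$$

Letting $\theta\to1$ completes the proof.
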